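\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bma}{\bm\alpha}
\newcommand{\bmb}{\bm\beta}
\newcommand{\bmk}{{\bm\kappa}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{prop}{Proposition}[section]
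\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\title{Limit processes and limit laws of last passage percolation\\ with arbitrarily thick boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exponential last passage percolation with a two-sided boundary made of inhomogeneous rows and columns. For a fixed number of these, Emrah, Ferrari and Liu found the one-point limit in the critical regime and thereby proved a conjecture of Ben Arous and Corwin. Here the number of boundary lines and their rates are arbitrary. We show that the critical regime is governed by a pair of Laguerre--P\'olya entire functions. In this regime the whole space-time field converges to a KPZ fixed point, whose fixed-time multi-point distributions are Fredholm determinants of an explicit $2\times2$ kernel. We also prove that the two sides of the boundary decouple if and only if no subsequence is critical. This gives the complete list of limit laws of the model.
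\end{abstract}

\section{Introduction}

\subsection{Exponential LPP with arbitrarily thick boundary}

The aim of this article is to determine the fluctuations of exponential last passage percolation (LPP) with a thick two-sided boundary, without assumptions on the thickness or on the boundary rates. Let $k,\ell\ge1$, $\bma\in(-\frac12,\infty)^\ell$ and $\bmb\in(-\frac12,\infty)^k$. For $i>-\ell$ and $j>-k$, take independent weights
\begin{equation}
\omega_{i,j}\sim\begin{cases}
\mathrm{Exp}(1), & i>0,\ j>0,\\
\mathrm{Exp}(\frac12+\alpha_{i+\ell}), & i\le0,\ j>0,\\
\mathrm{Exp}(\frac12+\beta_{j+k}), & i>0,\ j\le0,\\
0, & i\le 0,\ j\le0,
\end{cases}
\end{equation}
where $\mathrm{Exp}(a)$ has rate $a$. Write $L_{p\to q}$ for the largest total weight of an up-right path from $p$ to $q$, and $L_{m,n}=L_{(-\ell+1,-k+1)\to(m,n)}$. A path uses either the boundary rows or the boundary columns. Hence, for $m,n\geq 1$,
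\begin{equation}
L_{m,n}=\max\{L^1_{m,n},L^2_{m,n}\},\qquad L^1_{m,n}=L_{(1,-k+1)\to(m,n)},\quad L^2_{m,n}=L_{(-\ell+1,1)\to(m,n)}.
\end{equation}
The two sides enter our formulas through the polynomials
\begin{equation}
P_1(z)=\prod_{j=1}^k(\beta_j+z),\qquad P_2(z)=\prod_{i=1}^\ell(\alpha_i+z).
\end{equation}
We take endpoints near the diagonal, at distance of order $N\to\infty$ from the origin. The data $k,\ell,\bma,\bmb$ may depend on $N$ in any way.

\subsection{Background: the conjecture of Ben Arous and Corwin}

The case $k=\ell=1$ is well understood. At the critical point the one-point limit is the Baik--Rains distribution \cite{BR00,FS06} and the limit process is Airy$_{\rm stat}$ \cite{BFP10}; the other regimes are treated in \cite{BC11,CFP10}. For fixed $k$ and $\ell$, Ben Arous and Corwin \cite{BC11} considered parameters
\begin{equation}\label{E:fixed}
\alpha_i=\tilde\alpha_i+(16N)^{-1/3}x_i,\qquad \beta_j=\tilde\beta_j+(16N)^{-1/3}y_j .
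\end{equation}
Using the one-sided results of \cite{BBP05}, they found the limit law except when $\min\tilde\alpha_i=\min\tilde\beta_j=0$. For that case they conjectured a limit which sees only the lines with $\tilde\alpha_i=0$ or $\tilde\beta_j=0$. This is the main theorem of Emrah, Ferrari and Liu \cite{EFL25}, who identified the limit as a Fredholm determinant of a $2\times2$ kernel and named it the generalized Baik--Rains distribution. Their theorem concerns one endpoint and a fixed number of boundary lines. We are not aware of a later result that removes either restriction.

\subsection{The critical regime for arbitrary thickness}

We remove both. Call a sequence of boundaries \emph{critical} if $P_1$ and $P_2$, viewed on the scale $N^{-1/3}$ and multiplied by constants and by a common exponential, converge to nonzero entire functions $\Phi_1,\Phi_2$ while their zeros stay bounded above. These functions can have infinitely many zeros and a Gaussian factor, and the required centering can differ from $4N$ by much more than $N^{1/3}$.

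Theorem~\ref{thm:crit} states that for every critical sequence the rescaled passage times converge as a space-time process, and it gives all fixed-time multi-point distributions of the limit. The multi-point formula is new already for \eqref{E:fixed}. It comes from an exact formula for finite $N$, Theorem~\ref{thm:finite}. The kernel remains $2\times2$ for any number of endpoints, because the endpoints enter only through the minimum of a random walk. The multi-time law is determined by the fixed-time laws and the Markov property, but we do not give a closed formula for it.

\subsection{The complete phase diagram}

Our notion of criticality cannot be enlarged. By Theorem~\ref{thm:phase}, the distribution function of $L_{N,N}$ is asymptotically the product of those of $L^1_{N,N}$ and $L^2_{N,N}$ \emph{if and only if} no subsequence is critical, and one explicit number $\Delta_N$ decides this. Corollary~\ref{cor:all} then lists all limit laws of $L_{N,N}$. Example~\ref{ex} shows how far the principle behind the conjecture of \cite{BC11} extends: subcritical lines are invisible if there are $o(N^{1/3})$ of them, they enter the limit at thickness $N^{1/3}$, and beyond thickness $N^{2/3}$ they decouple the two sides.

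\subsection{Further related literature}

The $2\times2$ structure of the kernel and the analytic continuation in $\bma,\bmb$ are due to \cite{EFL25}. In place of the Schur process used there, we start from a Wronskian identity. It is a version, for distribution functions, of the determinantal transition probabilities in \cite{Jo10,DW08,JR22}. Solving the resulting linear problem with a random walk is an idea of Matetski, Quastel and Remenik \cite{MQR21}. See \cite{Ra26} for the link with Gon\v{c}arov interpolation, and \cite{LL25} for the encoding of a profile by a function of two contour variables.

Airy-type kernels with infinitely many summable parameters were proposed in \cite{BP08} and constructed by Dimitrov \cite{Di24}. They belong to the model with a random corner block, which is different from ours. Contours at angle $\pi/4$ that are allowed to cross also appear in \cite{Di24}. The one-sided laws that we need are of the kind found in \cite{BBP05,Jo08,BP08,Di24}; our contribution concerns the interaction of the two sides. Product laws at shocks were proved in \cite{BC11,FN15,Ne18}. The passage from a boundary profile to a variational formula follows the approach of \cite{CLW16}, here combined with the directed landscape \cite{DOV22,DV21}. For log-concavity of passage times, see also \cite{BK24}.

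\subsection{Notation}

Throughout, $\sigma=(16N)^{1/3}$ and $\|\cdot\|_1$ is the trace norm. Constants $c,C>0$ do not depend on $N$. A \emph{left} (resp.\ \emph{right}) \emph{contour} is an upward oriented polygonal line which is symmetric about $\R$, meets each horizontal line once, and ends in two rays of directions $e^{\pm3\pi\I/4}$ (resp.\ $e^{\pm\pi\I/4}$).

We denote by $\cP$ the set of Laguerre--P\'olya functions with zeros bounded above, that is,
\begin{equation}\label{E:LP}
\Phi(z)=az^pe^{\delta z-\eta z^2}\prod_j(1+z/y_j)e^{-z/y_j},
\end{equation}
where $a\ne0$ and $\delta$ are real, $p\in\Z_{\ge0}$, $\eta\ge0$, and the $y_j\in\R\setminus\{0\}$ are bounded below with $\sum y_j^{-2}<\infty$. On a vertical line, $|\Phi(z)|$ is nondecreasing in $|\im z|$. By the Laguerre--P\'olya theorem, a nonzero locally uniform limit of such functions, with zeros uniformly bounded above, lies in $\cP$.

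\section{Main results}

\subsection{Multi-point distribution}

The same determinant describes the finite model and its limit. Let $\cH_a=L^2((0,\infty),e^{-2ax}\dx x)$. Kernels always act with respect to Lebesgue measure.

\begin{defin}\label{def:D}
Let $\Phi_1,\Phi_2\in\cP$, and put $R_1(z)=1/\Phi_1(z)$ and $R_2(z)=\Phi_2(-z)$. Choose $\rho_2<0<\rho_1$, left contours $\gamma_i\subset\{\re w<\rho_i\}$ and right contours $\Gamma_i\subset\{\re v>\rho_i\}$, $i=1,2$. We require that the poles of $R_1$ lie to the left of $\gamma_1$, that the zeros of $R_2$ lie to the right of $\Gamma_2$, and that $\gamma_1$ and $\Gamma_2$ meet in exactly two points $\zeta,\bar\zeta$ with $\im\zeta>0$, transversally. Given a function $\cE(w,v)$, define $2\times2$ operators $K,W$ on $\cH_{\rho_1}\oplus\cH_{\rho_2}$ by
\begin{align}
K_{ij}(x,y)&=\frac1{(2\pi\I)^2}\int_{\gamma_i}\dx w\int_{\Gamma_j}\dx v\,\frac{R_i(w)}{R_j(v)}\,\frac{\cE(w,v)}{v-w}\,e^{wx-vy},\\
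W_{12}f(x)&=\frac1{2\pi\I}\int_{\substack{\re u=\re\zeta\\ |\im u|>\im\zeta}}\dx u\,\frac{R_1(u)}{R_2(u)}\,e^{ux}\int_0^\infty \dx y\,e^{-uy}f(y),
\end{align}
the other entries of $W$ being zero. Set
\begin{equation}
\cD(\cE;\Phi_1,\Phi_2)=\det\bigl(\Id-(\Id-W)K\bigr).
\end{equation}
\end{defin}

Since $W^2=0$, this is a way of reading $\det(\Id-(K-W))$ when $W$ is only bounded. The operator $K_{ij}$ is an integral of rank-one operators. The operator $W_{12}$ is a Fourier multiplier compressed to $\cH_{\re\zeta}$, and the inclusions $\cH_{\rho_2}\subset\cH_{\re\zeta}\subset\cH_{\rho_1}$ are contractions. Therefore
\begin{equation}\label{E:norms}
\|K_{ij}\|_1\le\int_{\gamma_i}\int_{\Gamma_j}\Bigl|\frac{R_i(w)\cE(w,v)}{R_j(v)(v-w)}\Bigr|\frac{|\dx v|\,|\dx w|}{\sqrt{(\rho_i-\re w)(\re v-\rho_j)}},\qquad \|W\|\le\Bigl|\frac{R_1(\zeta)}{R_2(\zeta)}\Bigr|.
\end{equation}
The singularity $1/|v-w|$ is integrable at a transversal crossing. In all our applications the integrand decays exponentially, so $\cD$ is well defined.

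Fix $m\ge1$, $1\le n_1<\dots<n_d$ and $0<s_1\le\dots\le s_d$. The ordering of the $s_r$ is no loss, since $L_{m,n}$ increases with $n$. Let $S$ be a random walk from $0$ with $\mathrm{Exp}(\frac12)$ steps, and let $Y_r=s_r-S_{n_r}$. For $\re w,\re v>-\frac12$, define
\begin{equation}\label{E:Eexp}
\cE^{\exp}(w,v)=\Bigl(\frac{1-2w}{1-2v}\Bigr)^m\;\frac{\E\exp\bigl((w-v)\min_rY_r-vS_{n_d}\bigr)}{\E\exp(-vS_{n_d})}.
\end{equation}
Formula \eqref{E:incl} below continues this function to all $w\neq-\frac12$.

\begin{thm}[Multi-point distribution]\label{thm:finite}
For all $\bma,\bmb>-\frac12$,
\begin{equation}\label{E:finite}
\Pb(L_{m,n_r}\le s_r,\ r=1,\dots,d)=\cD(\cE^{\exp};P_1,P_2).
\end{equation}
One may use any contours as in Definition~\ref{def:D} which cross $\R$ inside $(-\frac12,\frac12)$, with $|\rho_i|<\frac12$.
\end{thm}

The proof is in Section~\ref{sec:finite}.

\subsection{Limit process in the critical regime}

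\begin{defin}\label{def:crit}
A sequence of boundaries is \emph{critical}, with centering $c_N\in\R$ and limit $(\Phi_1,\Phi_2)$, if all $\sigma\alpha_i$ and $\sigma\beta_j$ are bounded below uniformly in $N$, and there are real constants $a_{i,N}$ such that
\begin{equation}
\Phi_{i,N}(z):=a_{i,N}\,e^{-c_Nz}P_i(z/\sigma)\longrightarrow\Phi_i(z)\not\equiv0,\qquad i=1,2,
\end{equation}
locally uniformly on $\C$. Necessarily $\Phi_1,\Phi_2\in\cP$.
\end{defin}

For $t>0$ and $\tau\in\R$, define
\begin{equation}\label{E:HN}
H_N(t,\tau)=\frac{L_{m,n}-2(m+n)}{\sigma}-c_N,\qquad m=\lfloor tN\rfloor,\quad n=m+\lfloor\tau\sigma^2/2\rfloor .
\end{equation}
Let $B$ be a standard Brownian motion. For $\tau_1<\dots<\tau_d$ and $s_1,\dots,s_d\in\R$, put $B_r=B(2\tau_r-2\tau_1)$ and
\begin{equation}\label{E:Elim}
\cE_{t,\bm\tau,\bm s}(w,v)=e^{t(v^3-w^3)/3+\tau_1w^2-\tau_dv^2}\;\E\exp\Bigl((w-v)\min_r(s_r+B_r)+vB_d\Bigr).
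\end{equation}
With this function we use the following contours, where $\rho>0$ exceeds all zeros of $\Phi_1\Phi_2$:
\begin{equation}\label{E:wedges}
\gamma_1=-\Gamma_2=\rho+e^{\pm3\pi\I/4}\R_+,\qquad \Gamma_1=-\gamma_2=\rho+2+e^{\pm\pi\I/4}\R_+,\qquad \rho_1=-\rho_2=\rho+1 .
\end{equation}
We write $\cL$ for the directed landscape, see Section~\ref{sec:process}.

\begin{thm}[Critical limit]\label{thm:crit}
For every critical sequence, $H_N$ converges in distribution, uniformly on compact subsets of $(0,\infty)\times\R$, to a continuous process $\fh$ whose law depends only on $(\Phi_1,\Phi_2)$. The limit is a KPZ fixed point:
\begin{equation}\label{E:var}
\fh(t,\tau)=\sup_{u\in\R}\{h(u)+\cL(u,0;\tau,t)\}
\end{equation}
for a random upper semicontinuous function $h$ independent of $\cL$. Its fixed-time distributions are
\begin{equation}\label{E:main}
\Pb\bigl(\fh(t,\tau_r)\le s_r,\ r=1,\dots,d\bigr)=\cD(\cE_{t,\bm\tau,\bm s};\Phi_1,\Phi_2).
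\end{equation}
\end{thm}

The proof is in Sections~\ref{sec:critasy} and~\ref{sec:process}. We denote the distribution function of $\fh(1,0)$ by $F_{\Phi_1,\Phi_2}$.

The parameters \eqref{E:fixed} with $\tilde\alpha_i,\tilde\beta_j\ge0$ are critical, with $c_N=0$,
\begin{equation}\label{E:poly}
\Phi_1^0(z)=\prod_{j:\tilde\beta_j=0}(y_j+z),\qquad \Phi^0_2(z)=\prod_{i:\tilde\alpha_i=0}(x_i+z).
\end{equation}
The endpoint $(N,N)+\tau(2N)^{2/3}(-1,1)$ of \cite{EFL25} has coordinates $(1,\tau)+o(1)$ in \eqref{E:HN}. So their limit theorem is the case $d=1$ with polynomial $\Phi_i$. The case $\Phi_1=\Phi_2=z$ gives the Airy$_{\rm stat}$ process.

\subsection{Decoupling and the list of limit laws}

For an arbitrary boundary and $i=1,2$, consider
\begin{equation}
M_i(w)=\frac N{1/2-w}+\frac N{1/2+w}+\frac{P_i'(w)}{P_i(w)}
\end{equation}
on the interval between its two largest poles. It is strictly convex there and has its minimum at a point $\theta_i\in(0,\frac12)$. Set
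\begin{equation}
\mu_i=M_i(\theta_i),\qquad \sigma_i=\bigl(M_i''(\theta_i)/2\bigr)^{1/3},\qquad \Delta_N=\sigma(\theta_1+\theta_2)+\frac{|\mu_1-\mu_2|}{\sigma}.
\end{equation}
The first two terms of $M_i$ already give $\sigma_i\ge\sigma$.

\begin{thm}[Sharp criterion]\label{thm:phase}
For any sequence of boundaries, the following are equivalent.
\begin{enumerate}
\item[(i)] No subsequence is critical.
\item[(ii)] $\Delta_N\to\infty$.
\item[(iii)] $\sup_{s\in\R}\bigl|\Pb(L_{N,N}\le s)-\Pb(L^1_{N,N}\le s)\,\Pb(L^2_{N,N}\le s)\bigr|\to0$.
\end{enumerate}
\end{thm}

The limits of the two factors in (iii) are as follows. For $T\ge1$, let $\gamma^T$ be the left contour whose upper half runs straight from $-\frac12$ to $-3T+2T\I$ and then continues as a ray. Let $\Gamma^T$ be the right contour whose upper half runs straight from $\frac12$ to $\frac12+(T+\frac12)\I$ and then continues as a ray.

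\begin{defin}\label{def:Fk}
For $\kappa_1\ge\kappa_2\ge\dots\ge0$ with $\sum\kappa_j^3\le1$, let
\begin{equation}
G_\bmk(z)=e^{-(1-\sum_j\kappa_j^3)z^3/3}\prod_j\frac{e^{\kappa_jz-\kappa_j^2z^2/2}}{1+\kappa_jz}
\end{equation}
and $F_\bmk(s)=\det(\Id-K_{\bmk,s})_{L^2(0,\infty)}$, where, with $T\ge\max\{1,-16s\}$,
\begin{equation}
K_{\bmk,s}(x,y)=\frac1{(2\pi\I)^2}\int_{\gamma^T}\dx w\int_{\Gamma^T}\dx v\,\frac{G_\bmk(w)}{G_\bmk(v)}\,\frac{e^{w(x+s)-v(y+s)}}{v-w}.
\end{equation}
\end{defin}

We will see that $F_\bmk$ is a continuous distribution function, independent of $T$. For $\bmk=0$ it is the GUE Tracy--Widom distribution $F_{\rm GUE}$.

\begin{cor}[All limit laws]\label{cor:all}
For any sequence of boundaries, every subsequence has a further subsequence along which $L_{N,N}$, suitably centered and scaled, has a nondegenerate limit in distribution. Up to location and scale, the nondegenerate laws that arise as such limits are exactly:
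\begin{enumerate}
\item[(a)] $F_{\Phi_1,\Phi_2}$ with $\Phi_1,\Phi_2\in\cP$;
\item[(b)] the laws of $\max\{X,\lambda X'+\mu\}$, where $X\sim F_\bmk$ and $X'\sim F_{\bmk'}$ are independent, $\lambda\in[0,1]$ and $\mu\in[-\infty,\infty)$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:phase} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:phase}.

\begin{ex}\label{ex}
To the boundary \eqref{E:fixed} with $\tilde\alpha_i,\tilde\beta_j\ge0$, add $k_N$ rows and $\ell_N$ columns with a fixed parameter $a>0$. This multiplies the rescaled polynomials by $(1+z/(a\sigma))^{k_N}$ and $(1+z/(a\sigma))^{\ell_N}$.
\begin{itemize}
\item If $k_N+\ell_N=o(N^{1/3})$, the centering and the limit \eqref{E:poly} are unchanged.
\item If $(k_N-\ell_N)/(a\sigma)\to\delta$ and $k_N/(2a^2\sigma^2)\to\eta$, the sequence is critical with $c_N=\ell_N/(a\sigma)$, $\Phi_1=e^{\delta z-\eta z^2}\Phi_1^0$ and $\Phi_2=e^{-\eta z^2}\Phi_2^0$.
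\item If $|k_N-\ell_N|N^{-1/3}+(k_N+\ell_N)N^{-2/3}\to\infty$, the first two logarithmic derivatives of $\Phi_{1,N},\Phi_{2,N}$ cannot all stay bounded along any subsequence. The sides decouple.
\end{itemize}
\end{ex}

\section{Proof of the finite-$N$ formula}\label{sec:finite}

We first rewrite $\cE^{\exp}$. For nonempty $I\subset\{1,\dots,d\}$, let $Y_I=\max_{r\in I}Y_r$, $p=\min I$ and $q=\max I$. Any function $f$ satisfies $f(\min_rY_r)=\sum_I(-1)^{|I|-1}f(Y_I)$. Insert this in \eqref{E:Eexp}, and use the independence of the steps of $S$ before $n_p$, between $n_p$ and $n_q$, and after $n_q$. This gives
\begin{equation}\label{E:incl}
\cE^{\exp}(w,v)=\sum_I(-1)^{|I|-1}\frac{E_p(w)}{E_q(v)}\;\E\, e^{w(Y_I-Y_p)-v(Y_I-Y_q)},
\end{equation}
where
\begin{equation}
E_r(w)=(1-2w)^m\,\E e^{wY_r}=e^{s_rw}(1-2w)^m(1+2w)^{-n_r}.
\end{equation}
We have $0\le Y_I-Y_p\le s_d$ and $0\le Y_I-Y_q\le S_{n_d}$. So the expectation in \eqref{E:incl} is analytic for $w\in\C$, $\re v>-\frac12$, and bounded for $\re w\le\rho_1$, $\re v\ge\rho_2$. Since $s_r>0$, the factors $E_p(w)$ and $1/E_q(v)$ decay exponentially on and to the left of left contours, respectively on and to the right of right contours. This justifies the deformations below. Note also that $\cE^{\exp}(u,u)=1$.

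\subsection{A Wronskian formula}

Fix real numbers $b_1,\dots,b_\nu$ and let $D_j=\prod_{i\le j}(\partial-b_i)$. A $\nu$-dimensional space $V\subset C^\infty[0,\infty)$ \emph{represents} a random vector $0\le X_1\le\dots\le X_\nu$ if
\begin{equation}\label{E:rep}
\Pb(X_j\le t_j\text{ for all }j)=\mathrm{const}\cdot\bigwedge_{j=1}^\nu e^{-b_jt_j}D_{j-1}f(t_j)\qquad\text{for all }0\le t_1\le\dots\le t_\nu .
\end{equation}
Here $f$ is the $\R^\nu$-valued function formed by a basis of $V$, so that the wedge product is a determinant. Let $J_af(x)=\int_0^xe^{-a(x-y)}f(y)\,\dx y$.

\begin{lem}\label{lem:wr}
Suppose that $V$ represents $X$.
\begin{enumerate}
\item[(a)] The preimage $(\partial-b_0)^{-1}V$ represents $(0,X_1,\dots,X_\nu)$, with parameters $b_0,\dots,b_\nu$.
\item[(b)] Let $X_0'=0$ and $X_j'=\max\{X'_{j-1},X_j\}+\omega_j$, where the $\omega_j\sim\mathrm{Exp}(a+b_j)$ are independent of each other and of $X$. Then $J_aV$ represents $(X_1',\dots,X_\nu')$.
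\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the basis formed by $e^{b_0x}$ and preimages of a basis of $V$. The row of $e^{b_0x}$ in the determinant is $(1,0,\dots,0)$, and the complementary minor is \eqref{E:rep}.

For (b), put $u_{\nu+1}=\infty$ and $u_j=\min\{t_j,u_{j+1}\}-\omega_j$. Then $u_1\le\dots\le u_\nu$, and $X'\le t$ if and only if $X\le u$. Let $g=J_af$, so that $f=(\partial+a)g$ and $g(0)=0$. For $x\ge0$ define
\[
\Omega_j(x)=\bigwedge_{i\le j}e^{-b_i\min\{t_i,x\}}D_{i-1}g(\min\{t_i,x\}).
\]
The derivative of the $i$th factor is $\Id_{x<t_i}e^{-b_ix}D_ig(x)$. For $i<j$ it is parallel to the next factor, because $t_i\le t_{i+1}$. Hence $\Omega_{j}'(x)\wedge D_{j}g(x)=0$ almost everywhere. We claim that
\begin{equation}\label{E:ind}
\E\Bigl[\Id_{u_1\ge0}\bigwedge_{i\le j}e^{-b_iu_i}D_{i-1}f(u_i)\Bigm|\omega_{j+1},\dots,\omega_\nu\Bigr]=\Id_{u_{j+1}\ge0}\,\Omega_j(u_{j+1})\prod_{i\le j}(a+b_i).
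\end{equation}
This is trivial for $j=0$. To pass from $j-1$ to $j$, let $y=\min\{t_j,u_{j+1}\}\ge0$ and integrate over $u_j=x$. Apart from the constant, we obtain
\begin{align*}
\int_0^ye^{-(a+b_j)(y-x)}e^{-b_jx}\,\Omega_{j-1}(x)\wedge D_{j-1}f(x)\,\dx x
&=e^{-(a+b_j)y}\int_0^y\partial_x\bigl[e^{ax}\,\Omega_{j-1}(x)\wedge D_{j-1}g(x)\bigr]\dx x\\
&=\Omega_{j-1}(y)\wedge e^{-b_jy}D_{j-1}g(y)=\Omega_j(u_{j+1}).
\end{align*}
The boundary term at $0$ vanishes because it contains $g(0)$. The case $j=\nu$ of \eqref{E:ind} proves (b).
\end{proof}

In the rest of this subsection and in the next, assume that $\bma,\bmb>\frac12$ and that the $\beta_j$ are distinct. Number the rows $-k+1,\dots,n_d$ by $1,\dots,\nu$, and put $b_j=\beta_j$ for $j\le k$. We also perturb the other rows. Choose distinct $b_{k+1},\dots,b_\nu$ close to $\frac12$, and give row $j>k$ the rates $\alpha_i+b_j$ in the boundary and $\frac12+b_j$ in the bulk. Accordingly $S$ now has steps $\mathrm{Exp}(b_{k+1}),\mathrm{Exp}(b_{k+2}),\dots$ Formula \eqref{E:incl} remains valid, with $(1+2w)^{n_r}$ replaced by $\prod_{j\le n_r}(1+w/b_{k+j})$. The set $\mathcal Z=\{-b_1,\dots,-b_\nu\}$ has $\nu$ elements and lies to the left of $\gamma_2$.

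Let $t_j=s_r$, where $r$ is minimal with $j\le k+n_r$. The event in \eqref{E:finite} is $\{L_{m,j-k}\le t_j\text{ for all }j\}$. Starting from the empty vector, we apply Lemma~\ref{lem:wr}(a) $n_d$ times, then (b) for the $\ell$ boundary columns, then (a) for the $k$ boundary rows, and then (b) for the $m$ bulk columns. We find that $(L_{m,j-k})_{j\le\nu}$ is represented by
\begin{equation}
V=J_{1/2}^m\,P_1(-\partial)^{-1}J_{\alpha_1}\cdots J_{\alpha_\ell}\,\mathrm{span}\{e^{b_jx}:j>k\}.
\end{equation}

We now choose a basis of $V$. Put $Q(u)=P_1(u)P_2(-u)$ and
\begin{equation}
\chi(w,v)=\frac1{v-w}+\frac{Q(w)}{2\pi\I}\oint_{\bma}\frac{\dx u}{Q(u)(u-w)(v-u)},
\end{equation}
where the anticlockwise contour encloses the $\alpha_i$ and no other pole.

\begin{lem}\label{lem:basis}
The functions $e^{-wx}-g_w(x)$, $w\in\mathcal Z$, form a basis of $V$, where for $x>0$
\[
g_w(x)=\frac1{2\pi\I}\int_{\Gamma_1}\Bigl(\frac{1-2w}{1-2v}\Bigr)^m\chi(w,v)e^{-vx}\,\dx v .
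\]
\end{lem}

\begin{proof}
For a rational function $\varphi$, let $\cT\varphi(x)$ be the sum of all residues of $\varphi(v)e^{-vx}$. Then $\cT$ annihilates polynomials, $P_1(-\partial)\cT\varphi=\cT[P_1\varphi]$, and $J_a\cT\varphi=\cT[\varphi/(a-v)]$ whenever $\varphi(\infty)=0$. Thus $e^{-wx}-g_w$ is a multiple of $J_{1/2}^m\cT\chi(w,\cdot)$.

If $w=-\beta_j$, then $Q(w)=0$, and $\cT\chi(w,\cdot)=e^{\beta_jx}$ is annihilated by $P_1(-\partial)$. If $w=-b_j$ with $j>k$, then $\chi(w,v)$ is the sum of the principal parts of $Q(w)/(Q(v)(v-w))$ at $v=w$ and at the $\alpha_i$. The remaining principal parts become polynomials after multiplication by $P_1(v)$. So $P_1(-\partial)\cT\chi(w,\cdot)=Q(w)J_{\alpha_1}\cdots J_{\alpha_\ell}e^{b_jx}$. Hence all $\nu$ functions lie in $V$. They are linearly independent, since the $e^{-wx}$ grow and the $g_w$ decay.
\end{proof}

\subsection{Interpolation by a random walk}

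For a smooth function $f$, let $\Pi f$ be the element of $\mathrm{span}\{e^{-wx}:w\in\mathcal Z\}$ such that $D_{j-1}(f-\Pi f)(t_j)=0$ for all $j$. It exists and is unique, because the matrix $[e^{-b_jt_j}(D_{j-1}e^{b_p\,\cdot})(t_j)]_{p,j}$ is triangular with diagonal entries $\prod_{i<j}(b_j-b_i)\neq0$. These entries do not depend on $t$.

Let $\mathsf M(w,w')$ be the coefficient of $e^{-w'x}$ in $\Pi g_w$. By \eqref{E:rep} and Lemma~\ref{lem:basis},
\begin{equation}\label{E:detM}
\Pb(L_{m,n_r}\le s_r\text{ for all }r)=\det(\Id-\mathsf M)_{\mathcal Z\times\mathcal Z},
\end{equation}
up to a factor independent of $t$. This factor is $1$. Indeed, if all $t_j$ equal $t$, then by translation the coefficient of $e^{-w'x}$ in $\Pi e^{-vx}$ is $e^{(w'-v)t}$ times a polynomial in $v$. So $\mathsf M\to0$ as $t\to\infty$.

\begin{lem}\label{lem:interp}
For $\re v>0$ and $w'\in\mathcal Z$, the coefficient of $e^{-w'x}$ in $\Pi e^{-vx}$ is
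\[
\Res_{w=w'}\ \frac{P_1(v)}{P_1(w)}\Bigl(\frac{1-2v}{1-2w}\Bigr)^m\frac{\cE^{\exp}(w,v)}{v-w}.
\]
\end{lem}

\begin{proof}
By analyticity we may take $v>0$. Let $g=\Pi e^{-vx}=\sum_jc_je^{b_jx}$ and
\[
q_j(x)=e^{vx}D_j(e^{-vx}-g)\Big/\prod_{i\le j}(-v-b_i).
\]
Then $q_\nu=1$, $q_{j-1}(t_j)=0$ and $(b_j+v-\partial)q_{j-1}=(b_j+v)q_j$. Therefore
\[
q_{j-1}(x)=\int_x^{t_j}(b_j+v)e^{-(b_j+v)(y-x)}q_j(y)\,\dx y .
\]
Let $\tilde S$ be a random walk with steps $\mathrm{Exp}(b_j+v)$, $j=1,\dots,\nu$, and let $Z=\min_j(t_j-\tilde S_j)\le t_1$. Iterating the last formula gives $q_0(x)=\Pb(Z\ge x)$ for $x\le t_1$. That is, $\Pb(Z<x)=e^{vx}g(x)$. For $w>v$, integration by parts yields
\[
\E e^{(w-v)Z}=e^{(w-v)t_1}+(v-w)\sum_jc_j\frac{e^{(w+b_j)t_1}}{w+b_j}.
\]
On the other hand, $Z=\min_r(s_r-\tilde S_{k+n_r})$. The first $k$ steps of $\tilde S$ contribute the factor $P_1(v)/P_1(w)$ to this expectation. The remaining steps have the law of $S$ tilted by $e^{-vS_{n_d}}$, so by \eqref{E:Eexp} they contribute $(\frac{1-2v}{1-2w})^m\cE^{\exp}(w,v)$. Continue in $w$ and compare residues.
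\end{proof}

Insert Lemma~\ref{lem:interp} into the definition of $\mathsf M$. In a trace of a power of $\mathsf M$, the explicit powers of $1-2w$ and $1-2v$ cancel. Since $\chi(\cdot,v)$ is analytic and of polynomial growth to the left of $\gamma_2$, the sums of residues are integrals over $\gamma_2$. Reversing the cyclic order of the variables, we obtain, with $w_{p+1}=w_1$,
\begin{equation}\label{E:trace}
\tr\mathsf M^p=\int_{(\gamma_2\times\Gamma_1)^p}\ \prod_{q=1}^p\frac{\dx w_q\,\dx v_q}{(2\pi\I)^2}\,\frac{\cE^{\exp}(w_q,v_q)}{v_q-w_q}\,\frac{P_1(v_q)}{P_1(w_{q+1})}\,\chi(w_{q+1},v_q).
\end{equation}

\subsection{Fredholm determinant and analytic continuation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\emph{Disjoint contours.} Let $\bma,\bmb>\frac12$. Define $K^0$ like $K$, but with the contours $\gamma_2$ and $\Gamma_1$ in all four entries. Define $W^0$ like $W$, but with the whole line $\re u=\re\zeta$. Then
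\[
K^0=\frac1{(2\pi\I)^2}\int_{\gamma_2}\dx w\int_{\Gamma_1}\dx v\,\frac{\cE^{\exp}(w,v)}{v-w}\,e_w\otimes e_v^*,
\]
where $e_w=(R_i(w)e^{wx})_{i=1,2}$ and the functional $e_v^*$ integrates against $(e^{-vx}/R_j(v))_{j=1,2}$. We have
\begin{align*}
e_v^*\bigl((\Id-W^0)e_w\bigr)={}&\frac{P_1(v)}{P_1(w)(v-w)}+\frac{P_2(-w)}{P_2(-v)(v-w)}\\
&-\frac{P_1(v)P_2(-w)}{2\pi\I}\int_{\re u=\re\zeta}\frac{\dx u}{Q(u)(u-w)(v-u)}.
\end{align*}
Close the $u$-contour to the right. The residue at $u=v$ cancels the second term, and what remains is $P_1(v)\chi(w,v)/P_1(w)$. So in the perturbed model, $\tr((\Id-W^0)K^0)^p$ equals \eqref{E:trace} for every $p$. These traces determine the Fredholm determinant, and \eqref{E:detM} gives
\begin{equation}\label{E:disj}
\Pb(L_{m,n_r}\le s_r\text{ for all }r)=\det\bigl(\Id-(\Id-W^0)K^0\bigr).
\end{equation}
Both sides are continuous in the row parameters, the right side by dominated convergence in trace norm. Hence \eqref{E:disj} holds for the original model and all $\bma,\bmb>\frac12$.

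\emph{Crossing contours.} Still with $\bma,\bmb>\frac12$, move $\gamma_1$ to $\gamma_2$ and then $\Gamma_2$ to $\Gamma_1$ in $K$. The only pole met is $w=v$ in $K_{12}$, for $v$ on the arc of $\Gamma_2$ from $\bar\zeta$ to $\zeta$. Since $\cE^{\exp}(u,u)=1$,
\[
K_{12}(x,y)=K^0_{12}(x,y)-\frac1{2\pi\I}\int_{\bar\zeta}^{\zeta}\frac{e^{u(x-y)}}{Q(u)}\,\dx u .
\]
The arc can be straightened. Thus $K-W=K^0-W^0$, and $W^0-W$ is trace class and strictly upper triangular. Products of strictly upper triangular $2\times2$ operators vanish, so
\[
\Id-(\Id-W)K=(\Id-W)(\Id+W-K)=(\Id+W^0-W)\bigl(\Id-(\Id-W^0)K^0\bigr).
\]
The first factor on the right has determinant $1$. This proves \eqref{E:finite} for $\bma,\bmb>\frac12$.

\emph{Continuation.} Keep the contours fixed. The parameters for which they are allowed form a product of open half-lines, which contains $\{\bma,\bmb>\frac12\}$. On this set $K$ is real analytic in trace norm and $W$ is real analytic in operator norm. The probability is also analytic, as it is the integral of a product of exponential densities over a fixed bounded set. So \eqref{E:finite} holds on the whole set.
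\end{proof}

\section{Large-$N$ asymptotics}

\subsection{The critical regime}\label{sec:critasy}

The contours \eqref{E:wedges} work for every boundary because of one inequality. Let $\se(\xi)=(1+\xi)e^{-\xi}$. Then
\[
\frac{\dx}{\dx r}\log|\se(re^{\I\varphi})|=-\frac{r\cos2\varphi+r^2\cos\varphi}{|1+re^{\I\varphi}|^2}.
\]
Since $\cos2\varphi=0$ on our rays, integration gives, for $r\ge0$,
\begin{equation}\label{E:ray}
\log|\se(re^{\pm\pi\I/4})|\le-\frac{r^3}{5(1+r)^2},\qquad \log|\se(re^{\pm3\pi\I/4})|\ge\frac{r^3}{5(1+r)^2}.
\end{equation}

\begin{prop}\label{prop:fdd}
For a critical sequence, $\Pb(H_N(t,\tau_r)\le s_r,\ r=1,\dots,d)\to\cD(\cE_{t,\bm\tau,\bm s};\Phi_1,\Phi_2)$. The limit is continuous in $\bm s$.
\end{prop}

\begin{proof}
The zeros $z_j$ of $\Phi_{i,N}$ are bounded above. So by Hurwitz's theorem they are smaller than $\rho$ for large $N$. Also $c_N\ge-C$, since $\sum_j(\rho-z_j)^{-1}-c_N=(\log\Phi_{i,N})'(\rho)$ converges. Let $m,n_r$ be given by \eqref{E:HN}. The thresholds $2(m+n_r)+\sigma(c_N+s_r)$ are then positive and increasing for large $N$, and Theorem~\ref{thm:finite} applies to them.

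Use the contours \eqref{E:wedges} divided by $\sigma$, and rescale $w,v,u$ by $1/\sigma$ and $x,y$ by $\sigma$. The factors $a_{i,N}$ only conjugate $K$ and $W$. The probability therefore equals $\cD(\cE_N;\Phi_{1,N},\Phi_{2,N})$ with the contours \eqref{E:wedges}, where
\[
\cE_N(w,v)=e^{-c_N(w-v)}\cE^{\exp}(w/\sigma,v/\sigma).
\]
We expand $\cE_N$ by \eqref{E:incl} and bound its factors.

\emph{The boundary factors.} For $a\in\{\rho,\rho+2\}$,
\begin{equation}\label{E:expand}
\Phi_{i,N}(a+\xi)=\Phi_{i,N}(a)\,e^{\xi(\log\Phi_{i,N})'(a)}\prod_j\se\Bigl(\frac\xi{a-z_j}\Bigr).
\end{equation}
Here $\Phi_{i,N}(a)$ has a nonzero limit and the logarithmic derivative converges. By \eqref{E:ray}, $|R_i(w)|\le Ce^{C|w|}$ on $\gamma_i$ and $|1/R_j(v)|\le Ce^{C|v|}$ on $\Gamma_j$.

\emph{The bulk factors.} By Taylor expansion,
\[
E_{r,N}(z):=e^{-c_Nz}E_r(z/\sigma)=e^{s_rz}\,\frac{\se(-2z/\sigma)^m}{\se(2z/\sigma)^{n_r}}\longrightarrow e^{-tz^3/3+\tau_rz^2+s_rz}
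\]
locally uniformly. At the vertex $a$ of any of the four contours,
\[
E_{r,N}(a+\xi)=E_{r,N}(a)\,e^{\xi(\log E_{r,N})'(a)}\;\se\Bigl(\frac{-\xi}{\sigma/2-a}\Bigr)^m\se\Bigl(\frac\xi{\sigma/2+a}\Bigr)^{-n_r}.
\]
By \eqref{E:ray} and $m\ge c\sigma^3$, both $|E_{r,N}|$ on the left contours and $1/|E_{r,N}|$ on the right contours are at most $C\exp(C|\xi|-c|\xi|\min\{|\xi|,\sigma\}^2)$. For any $A$, this is at most $C_Ae^{-A|\xi|}$ once $N$ is large.

\emph{The expectations.} By the central limit theorem, $((Y_r-Y_1)/\sigma)_r$ converges in law to $(s_r+B_r-s_1)_r$. Each of its exponential moments is bounded for large $N$. On the contours we have $\re w\le\rho$ and $\re v\ge-\rho$, while $Y_I-Y_p\ge0$ and $Y_I-Y_q\ge0$. So the rescaled expectations in \eqref{E:incl} are uniformly bounded and converge pointwise. The resulting limit of $\cE_N$ is $\cE_{t,\bm\tau,\bm s}$, as one sees by applying the derivation of \eqref{E:incl} to \eqref{E:Elim}.

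Dominated convergence, as in \eqref{E:norms}, shows that the operators $K$ converge in trace norm and that their limit is continuous in $\bm s$. The multipliers defining $W$ are uniformly bounded and converge pointwise, so the operators $W$ converge strongly. Hence $(\Id-W)K$ converges in trace norm.
\end{proof}

Next we relate criticality to $\Delta_N$.

\begin{lem}\label{lem:Delta}
\begin{enumerate}
\item[(a)] If $\sigma\theta_i$ is bounded, then $\sigma_i\le C\sigma$.
\item[(b)] For a critical sequence, $\sigma\theta_i$ and $(\mu_i-4N)/\sigma-c_N$ are bounded for $i=1,2$. In particular $\Delta_N$ is bounded.
\item[(c)] If $\Delta_N$ is bounded, then some subsequence is critical.
\end{enumerate}
\end{lem}

\begin{proof}
We write the formulas for $i=1$. Let $\vartheta=\sigma\theta_1$ and $\Upsilon(z)=\sum_j(\sigma\beta_j+z)^{-1}$, so that $(\log\Phi_{1,N})'=\Upsilon-c_N$. The definitions of $\theta_1$ and $\mu_1$ read
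\begin{equation}\label{E:saddle}
|\Upsilon'(\vartheta)|=\frac{2\vartheta}{(1-4\theta_1^2)^2},\qquad \frac{\mu_1-4N}\sigma=\frac{\vartheta^2}{1-4\theta_1^2}+\Upsilon(\vartheta).
\end{equation}
Suppose that $\vartheta$ is bounded. Then $\sum_j(\sigma\beta_j+\vartheta)^{-2}$ is bounded, hence so is $\sum_j(\sigma\beta_j+\vartheta)^{-3}$. This gives (a). Moreover $|\Upsilon'|$ decreases on $[\vartheta,\infty)$. So for any fixed $a\ge\sup_N\vartheta$,
\begin{equation}\label{E:mu}
|\Upsilon'(a)|\le C,\qquad (\mu_1-4N)/\sigma=\Upsilon(a)+O(1).
\end{equation}

For a critical sequence and any fixed large $a$, both $\Upsilon(a)-c_N$ and $\Upsilon'(a)$ converge. If $\vartheta\ge a$, then $2\vartheta\le|\Upsilon'(a)|$ by \eqref{E:saddle}. So $\vartheta$ is bounded, and \eqref{E:mu} gives (b).

For (c), take $c_N=(\mu_1-4N)/\sigma$ and $a=\sup_N\Delta_N$. The zeros of $\Phi_{i,N}$ are smaller than $\sigma\theta_i\le a$. Normalize by $\Phi_{i,N}(a)=1$. By \eqref{E:mu}, for both $i$ the first two logarithmic derivatives at $a$ are bounded. Since $|\se(\xi)|\le e^{|\xi|^2/2}$, the identity \eqref{E:expand} gives $|\Phi_{i,N}(a+\xi)|\le e^{C|\xi|+C|\xi|^2}$ on $\C$. Montel's theorem finishes the proof.
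\end{proof}

\subsection{One side of the boundary}

In this subsection and the next, the boundaries are arbitrary, $d=1$ and $m=n_1=N$. For a threshold $s>0$ we have $\cE^{\exp}(w,v)=E(w)/E(v)$, where $E(w)=e^{sw}(1-2w)^N(1+2w)^{-N}$.

We use the following result of Borodin and P\'ech\'e \cite[Theorems 1 and 3]{BP08}. The variable $L^i_{N,N}$ has the law of the largest point of a finite determinantal point process, whose correlation kernel on $(s,\infty)$ is $K_{ii}(x-s,y-s)$. In particular, if $\mathcal N$ is the number of points above $s$, then
\begin{equation}\label{E:BP}
\Pb(L^i_{N,N}\le s)=\det(\Id-K_{ii}),\qquad \E\mathcal N=\tr K_{ii},\qquad \E\mathcal N(\mathcal N-1)=(\tr K_{ii})^2-\tr K_{ii}^2 .
\end{equation}

Write $s=\mu_i+\sigma_i\hat s_i$ and define $G_{i,N}$ by
\begin{equation}\label{E:G}
\frac{(E/P_i)(\theta_i+z/\sigma_i)}{(E/P_i)(\theta_i)}=G_{i,N}(z)\,e^{\hat s_iz}.
\end{equation}
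It does not depend on $s$. To each pole $p$ of $M_i$ attach the number $\kappa=1/(\sigma_i(\theta_i-p))$. Here we list each of $\pm\frac12$ $N$ times, and in addition the zeros of $P_i$ with multiplicity. Then
\[
\sigma_i^{-1}M_i(\theta_i+z/\sigma_i)=\sum_\kappa\frac{|\kappa|}{1+\kappa z},\qquad \sum_\kappa\kappa|\kappa|=0,\qquad\sum_\kappa|\kappa|^3=1,
\]
by the definitions of $\theta_i$ and $\sigma_i$. Since $(\log(E/P_i))'=s-M_i$, it follows that
\begin{equation}\label{E:logG}
(\log G_{i,N})'(z)=-\sum_\kappa|\kappa|^3\frac{z^2}{1+\kappa z}.
\end{equation}
There are exactly $N$ negative $\kappa$, all equal, so $-N^{-1/3}\le\kappa\le1$ for all $\kappa$. The squares of the negative ones add up to $\frac12\sum\kappa^2\ge\frac12$. Hence $\mu_i/\sigma_i=\sum|\kappa|\ge\sqrt{N/2}$, and $s>0$ whenever $\hat s_i$ is bounded below and $N$ is large.

\begin{lem}\label{lem:descent}
Let $T\ge1$, $N\ge(10T)^3$ and $\hat s\ge-T/16$. There is $C_T$, depending only on $T$, such that
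\[
|G_{i,N}(z)e^{\hat sz}|\le C_Te^{-T|z|/16}\ \text{ on }\gamma^T,\qquad |G_{i,N}(z)e^{\hat sz}|^{-1}\le C_Te^{-T|z|/16}\ \text{ on }\Gamma^T .
\]
\end{lem}

\begin{proof}
We have $\kappa\in[-1/(10T),1]$. On the bounded segments of the contours, $|1+\kappa z|$ is bounded below in terms of $T$. So $\log G_{i,N}$ is bounded there, by \eqref{E:logG} and $G_{i,N}(0)=1$.

On the upper rays, $z=-T+r\varepsilon$ with $r>0$ and $|z|\ge T$, where $\varepsilon=e^{3\pi\I/4}$ for $\gamma^T$ and $\varepsilon=e^{\pi\I/4}$ for $\Gamma^T$. Since $\re\varepsilon^2=0$,
\[
\re\frac{\varepsilon z^2}{1+\kappa z}=\frac{|z|^2}{|1+\kappa z|^2}\bigl(\cos(2\arg z+\arg\varepsilon)-\kappa T\re\varepsilon\bigr).
\]
On $\gamma^T$ we have $\arg z\in[\frac{3\pi}4,\frac{5\pi}6]$, and the cosine is at least $\frac14$. On $\Gamma^T$ we have $\arg z\in[\frac\pi4,\frac\pi2]$, and the cosine is at most $-\frac14$. With the sign $+$ on $\gamma^T$ and $-$ on $\Gamma^T$, we obtain
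\[
\pm\re\frac{\varepsilon z^2}{1+\kappa z}\ge\frac{T^2}{(1+|\kappa|T)^2}\Bigl(\frac14+\frac{\kappa T}{\sqrt2}\Bigr)\ge\frac T8 .
\]
By \eqref{E:logG}, $\pm\log|G_{i,N}|$ decreases along the rays at rate at least $T/8$. Finally $|e^{\pm\hat sz}|\le e^{T|z|/16}$ on the respective contours.
\end{proof}

\begin{prop}\label{prop:one}
Consider a subsequence along which, for every $j$, the $j$th largest $\kappa$ converges to some $\kappa_j$. Along it, $(L^i_{N,N}-\mu_i)/\sigma_i$ converges in law to $F_\bmk$, which is a continuous distribution function with $F_\bmk<1$ everywhere. In particular, $(L^i_{N,N}-\mu_i)/\sigma_i$ is tight for every sequence of boundaries.
\end{prop}

\begin{proof}
The $j$th largest $\kappa$ is at most $j^{-1/3}$. So the probability measures $\sum|\kappa|^3\delta_\kappa$ converge weakly to $\sum\kappa_j^3\delta_{\kappa_j}+(1-\sum\kappa_j^3)\delta_0$. By \eqref{E:logG}, $G_{i,N}\to G_\bmk$ on $\C\setminus(-\infty,-1]$. By the symmetry between rows and columns we may take $i=1$. Use the contours $\theta_1+\gamma^T/\sigma_1$ and $\theta_1+\Gamma^T/\sigma_1$, with $\rho_1=\theta_1$. By Lemma~\ref{lem:descent}, the rescaled operator $K_{11}$ converges to $K_{\bmk,\hat s}$ in trace norm. Thus
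\[
\Pb(L^1_{N,N}\le\mu_1+\sigma_1\hat s)\to F_\bmk(\hat s)\qquad\text{for all }\hat s\in\R .
\]
The same bounds show that $F_\bmk$ is continuous and tends to $1$ at $+\infty$.

Suppose that $F_\bmk=1$ on a half-line. For $\hat s$ in it, $\Pb(\mathcal N\ge1)\to0$, while $\E\mathcal N^2$ is bounded by \eqref{E:BP}. So $\E\mathcal N\to0$ and $\tr K_{\bmk,\hat s}=0$. The second derivative of this trace is $\phi(\hat s)\psi(\hat s)$, where
\[
\phi(x)=\frac1{2\pi\I}\int_{\gamma^T}G_\bmk(w)e^{wx}\,\dx w,\qquad\psi(x)=\frac1{2\pi\I}\int_{\Gamma^T}\frac{e^{-vx}}{G_\bmk(v)}\,\dx v .
\]
Both functions are real analytic on $[0,\infty)$, so one of them vanishes there.

If $\phi$ vanishes, then so does its Laplace transform. Hence the Cauchy integral $\frac1{2\pi\I}\int_{\gamma^T}\frac{G_\bmk(w)}{w-z}\dx w$ is zero to the right of $\gamma^T$. By the jump relation it equals $G_\bmk(z)$ to the left. So $G_\bmk$ has no pole and tends to $0$ along the negative axis. But the absence of poles forces $G_\bmk=e^{-z^3/3}$, a contradiction. If $\psi$ vanishes, the same argument shows that $1/G_\bmk\to0$ along the positive axis. This is impossible, since $G_\bmk$ is positive and decreasing there. Therefore $F_\bmk<1$ everywhere.

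It remains to exclude loss of mass at $-\infty$. The passage time is a convex function of the weights, and these have a log-concave joint density. Marginals of log-concave functions are log-concave \cite{Pr73}. So $s\mapsto\Pb(L^1_{N,N}\le s)$ is log-concave, and so is $F_\bmk$. A nondecreasing, nonconstant log-concave function tends to $0$ at $-\infty$.

Tightness follows because every subsequence has a further subsequence as in the statement.
\end{proof}

\subsection{Decoupling}

\begin{prop}\label{prop:dec}
If $\sigma(\theta_1+\theta_2)\to\infty$, then (iii) of Theorem~\ref{thm:phase} holds.
\end{prop}

\begin{proof}
Fix $T\geq 1$. If $\hat s_i<-T/16$ for some $i$, both terms in (iii) are at most $\Pb(L^i_{N,N}\le\mu_i-T\sigma_i/16)$. By Proposition~\ref{prop:one}, this is small for large $T$, uniformly in $N$. So assume that $\hat s_1,\hat s_2\ge-T/16$. Constants may now depend on $T$, but not on $s$.

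Put $\theta=\theta_1+\theta_2$, $\rho_1=\theta_1$, $\rho_2=-\theta_2$ and
\[
\gamma_1=\theta_1+\frac{\gamma^T}{\sigma_1},\quad\Gamma_1=\theta_1+\frac{\Gamma^T}{\sigma_1},\quad\gamma_2=-\theta_2-\frac{\Gamma^T}{\sigma_2},\quad\Gamma_2=-\theta_2-\frac{\gamma^T}{\sigma_2}.
\]
All poles are on the required sides, because $|\kappa|\le1$. Since $\sigma_i\theta\ge\sigma\theta\to\infty$, for large $N$ the contours $\gamma_1$ and $\Gamma_2$ meet only on their rays, at right angles, with $\im\zeta\sim\theta/2$. Write $\zeta=\theta_1+z_1/\sigma_1=-\theta_2-z_2/\sigma_2$. Then $z_i\in\gamma^T$ and $|z_i|\ge c\sigma\theta$.

Apply Theorem~\ref{thm:finite}. Multiplying $R_1,R_2$ by constants does not change the determinant. So by \eqref{E:G} and $E(-w)=1/E(w)$, we may assume that
\[
(ER_1)(\theta_1+z/\sigma_1)=G_{1,N}(z)e^{\hat s_1z},\qquad (ER_2)(-\theta_2-z/\sigma_2)=\bigl(G_{2,N}(z)e^{\hat s_2z}\bigr)^{-1}.
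\]
Let $z,z'$ be the rescaled variables of $w\in\gamma_i$ and $v\in\Gamma_j$. By \eqref{E:norms} and Lemma~\ref{lem:descent},
\[
\|K_{ij}\|_1\le C\iint\frac{e^{-c|z|-c|z'|}}{\sqrt{\sigma_i\sigma_j}\,|v-w|}\,|\dx z|\,|\dx z'|,\qquad\|W\|\le Ce^{-c|z_1|-c|z_2|}.
\]
Thus $\|K_{ii}\|_1\le C$. Also $\|K_{21}\|_1\le C/(\sigma\theta)$, since $|v-w|\ge\theta$ in this entry.

For $K_{12}$ it suffices, by reflection, to consider $w$ and $v$ in the upper half-plane. The lines from $\zeta$ to $w$ and to $v$ form an angle $\pi/2+o(1)$. Hence
\[
\sqrt{\sigma_1\sigma_2}\,|v-w|\ge c\sqrt{\sigma_1|w-\zeta|\,\sigma_2|v-\zeta|}=c\sqrt{|z-z_1|\,|z'-z_2|},
\]
and $\|K_{12}\|_1\le C|z_1z_2|^{-1/2}\le C/(\sigma\theta)$.

Altogether, $(\Id-W)K$ differs from $\mathrm{diag}(K_{11},K_{22})$ by at most $C/(\sigma\theta)$ in trace norm. By \eqref{E:BP}, the difference in (iii) is at most $C/(\sigma\theta)\to0$.
\end{proof}

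\section{Convergence to the KPZ fixed point}\label{sec:process}

We recall what we need about the directed landscape \cite{DOV22}. It is a random continuous function $\cL(u,t';\tau,t)$, $t'<t$, which is independent over disjoint time intervals and satisfies
\begin{equation}\label{E:comp}
\cL(u,t';\tau,t)=\max_x\{\cL(u,t';x,t_0)+\cL(x,t_0;\tau,t)\},\qquad t'<t_0<t.
\end{equation}
The process $u\mapsto\cL(u,0;0,1)+u^2$ is the stationary Airy$_2$ process $\mathcal A_2$, and $(t-t')^{-1/3}\cL(0,t';0,t)$ has law $F_{\rm GUE}$. That \eqref{E:var} describes the KPZ fixed point of \cite{MQR21} was shown in \cite{NQR20}.

Extend the bulk to $\Z^2$ by fresh $\mathrm{Exp}(1)$ weights. Let $\cL_N$ be the field $(L_{p\to q}-2|q-p|_1)/\sigma$ in this homogeneous environment, written in the coordinates \eqref{E:HN}. Dauvergne and Vir\'ag \cite{DV21} proved that $\cL_N\to\cL$ in distribution, uniformly on compact subsets of $\{t'<t\}$.

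Throughout this section the sequence is critical. Define $H_N^i$ as in \eqref{E:HN} with $L^i$ in place of $L$. By Lemma~\ref{lem:Delta} and Proposition~\ref{prop:one},
\begin{equation}\label{E:tight}
H^i_N(1,0)\text{ is tight, and its limit laws are continuous.}
\end{equation}
Define boundary profiles, equal to $-\infty$ at all other points, by
\[
h^1_N\Bigl(\frac{2(1-j)}{\sigma^2}\Bigr)=\frac{L_{j,0}-2(j+1)}\sigma-c_N,\qquad h^2_N\Bigl(\frac{2(j-1)}{\sigma^2}\Bigr)=\frac{L_{0,j}-2(j+1)}\sigma-c_N,\qquad j\ge1 .
\]
Then $h_N^1,h_N^2,\cL_N$ are independent. Splitting a path at its first bulk point gives
\begin{equation}\label{E:dec}
H_N^i(t,\tau)=\max_u\{h_N^i(u)+\cL_N(u,\epsilon_N(u);\tau,t)\},
\end{equation}
where the time $\epsilon_N(u)$ of that point tends to $0$ locally uniformly. Let $H_N^{i,\le A}$ and $H_N^{i,>A}$ be the maxima over $|u|\le A$ and over $|u|>A$.

\begin{lem}\label{lem:exit}
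For every compact $\mathcal C\subset(0,\infty)\times\R$ and every $x\in\R$,
\[
\lim_{A\to\infty}\limsup_{N\to\infty}\Pb\Bigl(\sup_{\mathcal C}H_N^{i,>A}>x\Bigr)=0 .
\]
\end{lem}

\begin{proof}
Fix an integer $t^*$ larger than all times in $\mathcal C$, and let $q=(t^*N,t^*N)$. Continuing paths to $q$ shows that $\sup_{\mathcal C}H_N^{i,>A}$ exceeds $H_N^{i,>A}(t^*,0)$ by at most a tight quantity, which depends on $\cL_N$ but not on $A$. So it suffices to treat the point $(t^*,0)$, and by symmetry $i=1$.

Let $w=\rho/\sigma$. To the strip $\Z_{>0}\times\{-k+1,\dots,0\}$ attach an auxiliary row below with $\mathrm{Exp}(\frac12-w)$ weights, and an auxiliary column on the left with $\mathrm{Exp}(\beta_j+w)$ weights. Put weight $0$ at their common corner. This model is stationary: the increments along any row of the passage times from the corner are i.i.d.\ $\mathrm{Exp}(\frac12-w)$, see \cite[Proposition~4.1]{Em16}. Therefore
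\begin{equation}\label{E:burke}
L_{j,0}\le\xi+U_j\qquad\text{for all }j\ge1,
\end{equation}
where $\xi$ is the total weight of the auxiliary column, and $U$ is a random walk with $\mathrm{Exp}(\frac12-w)$ steps which is independent of the bulk. The variable $\xi/\sigma-c_N$ has mean $(\log\Phi_{1,N})'(\rho)$ and variance $-(\log\Phi_{1,N})''(\rho)$. Hence it is tight.

Now $L'=\max_j\{(1+\sigma^{-1})U_j+L_{(j,1)\to q}\}$ is the one-sided passage time to $q$ for a single boundary row, with parameter $-(\rho+\frac12+o(1))/\sigma$. By \eqref{E:tight} for this boundary, with $t^*N$ in place of $N$, the variable $(L'-4t^*N)/\sigma$ is tight. With $j_0=\lfloor A\sigma^2/2\rfloor$, we get from \eqref{E:burke}
\[
H_N^{1,>A}(t^*,0)\le\Bigl(\frac\xi\sigma-c_N\Bigr)+\frac{L'-4t^*N}\sigma-\frac{U_{j_0}}{\sigma^2}.
\]
Since $U_{j_0}/\sigma^2\to A$ in probability, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
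Fix a compact set $\mathcal C\ni(1,0)$ and $\epsilon>0$. By \eqref{E:tight}, \eqref{E:dec} and the convergence of $\cL_N$, the variables $\max_{|u|\le A}h_N^i(u)$ are tight from above for every $A$. Using also Lemma~\ref{lem:exit}, we find $A_0$ such that $\max_{|u|\le A_0}h_N^i(u)$ exceeds a fixed constant with probability at least $1-\epsilon/2$. By \eqref{E:dec}, this bounds $\inf_{\mathcal C}H_N^i$ from below. Applying Lemma~\ref{lem:exit} again, we find $A$ and $x$ such that, for all large $N$, the event
\begin{equation}\label{E:event}
H_N^i=H_N^{i,\le A}\text{ on }\mathcal C,\qquad\Bigl|\max_{|u|\le A}h_N^i(u)\Bigr|\le x
\end{equation}
has probability at least $1-\epsilon$.

The upper semicontinuous functions $\R\to[-\infty,\infty]$ form a compact metrizable space under hypograph convergence \cite[Chapter 7]{RW98}. Here $h_N\to h$ means that $\limsup h_N(u_N)\le h(u)$ whenever $u_N\to u$, and that for each $u$ some such sequence has $h_N(u_N)\to h(u)$. So every subsequence has a further one along which $(h_N^1,h_N^2,\cL_N)$ converges in law to an independent triple $(h^1,h^2,\cL)$. By Skorokhod's theorem we may assume almost sure convergence.

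Define $\fh^i$ by \eqref{E:var} with $h^i$, and $\fh^{i,\le A}$ by restricting to $|u|\le A$. For $p_N\to p$ in $\mathcal C$ and every $A'>1$,
\begin{equation}\label{E:sand}
\fh^{i,\le A'-1}(p)\le\liminf H_N^{i,\le A'}(p_N)\le\limsup H_N^{i,\le A'}(p_N)\le\fh^{i,\le A'}(p).
\end{equation}
With probability at least $1-\epsilon$, the event \eqref{E:event} occurs for infinitely many $N$. In that case \eqref{E:sand}, used for all $A'\ge A$, shows that $\fh^i=\fh^{i,\le A}$ on $\mathcal C$ and that this function is finite. It is continuous, as a supremum of an equicontinuous family. Then \eqref{E:sand} with $A'=A+1$ gives $H_N^{i,\le A+1}\to\fh^i$ uniformly on $\mathcal C$. Since $\epsilon$ is arbitrary, $H_N^i\to\fh^i$ locally uniformly in probability. Hence $H_N\to\fh=\max\{\fh^1,\fh^2\}$, which is \eqref{E:var} with $h=\max\{h^1,h^2\}$.

By Proposition~\ref{prop:fdd}, $\fh$ satisfies \eqref{E:main}. This fixes the law of $\fh(t_0,\cdot)$ for each $t_0>0$. By \eqref{E:comp},
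\[
\fh(t,\tau)=\sup_u\{\fh(t_0,u)+\cL(u,t_0;\tau,t)\},\qquad t>t_0,
\]
and the landscape after time $t_0$ is independent of $\fh(t_0,\cdot)$. So the law of $\fh$ on $(t_0,\infty)\times\R$ is determined by $(\Phi_1,\Phi_2)$, for every $t_0>0$. All subsequential limits therefore have the same law.
\end{proof}

\section{Proof of the phase diagram}\label{sec:phase}

\subsection{The sharp criterion}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Statements (i) and (ii) are equivalent by Lemma~\ref{lem:Delta}.

Assume (ii). By passing to subsequences and using Proposition~\ref{prop:dec}, it suffices to prove (iii) when $\sigma(\theta_1+\theta_2)$ is bounded and, say, $(\mu_1-\mu_2)/\sigma\to\infty$. Then $\sigma_i\le C\sigma$. By Proposition~\ref{prop:one}, $L^2_{N,N}<(\mu_1+\mu_2)/2<L^1_{N,N}$ with probability tending to $1$. For $s$ below this midpoint, both terms in (iii) are $o(1)$. For $s$ above it, both are $\Pb(L^1_{N,N}\le s)+o(1)$. The errors are uniform in $s$.

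Conversely, suppose that some subsequence is critical. By Section~\ref{sec:process}, along a further subsequence $(H_N^1(1,0),H_N^2(1,0))$ converges to $(X_1,X_2)$, where
\[
X_i=\sup_u\{h^i(u)+\cL(u,0;0,1)\}.
\]
The $X_i$ have continuous laws. To contradict (iii), it is therefore enough to find $s$ such that the events $\{X_1>s\}$ and $\{X_2>s\}$ have positive covariance. Let $\Pb_h$ denote probability given $(h^1,h^2)$. Since $h^1,h^2,\cL$ are independent, this covariance is $\E\,\mathrm{Cov}_h(s)$, where
\[
\mathrm{Cov}_h(s)=\Pb_h(X_1>s,X_2>s)-\Pb_h(X_1>s)\,\Pb_h(X_2>s).
\]

Increasing functions of independent variables are associated, and association passes to weak limits \cite{EPW67}. So the finite-dimensional marginals of $\cL$ are associated. Given $h^i$, the supremum $X_i$ can be taken over a countable set, by continuity of $\cL$. Hence $\mathrm{Cov}_h(s)\ge0$ for all $s$. We show that the inequality is strict for large $s$.

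By \eqref{E:burke} and Donsker's theorem, $h^i$ is dominated by a finite random constant plus a Brownian motion with drift in $|u|$. So $h^i(u)\le C_h(1+|u|)$ almost surely. By stationarity, $\sup_u\{\mathcal A_2(u)-u^2\pm Cu\}$ has the law of $C^2/4+\sup_u\{\mathcal A_2(u)-u^2\}$. The last supremum has distribution function $F_{\rm GOE}(2^{2/3}s)$ \cite{Jo03,CQR13}. Recall that $1-F_{\rm GOE}(x)=e^{-(2/3+o(1))x^{3/2}}$ and $1-F_{\rm GUE}(x)=e^{-(4/3+o(1))x^{3/2}}$. It follows that
\[
\Pb_h(X_1>s)\,\Pb_h(X_2>s)\le e^{-(8/3+o(1))s^{3/2}},\qquad s\to\infty .
\]
On the other hand, choose $u_i$ with $h^i(u_i)>-\infty$. By \eqref{E:comp},
\[
X_i\ge h^i(u_i)+\cL(u_i,0;0,\tfrac12)+\cL(0,\tfrac12;0,1),\qquad i=1,2 .
\]
The last term is common to both bounds and independent of the other terms. Thus
\[
\Pb_h(X_1>s,X_2>s)\ge e^{-(4\sqrt2/3+o(1))s^{3/2}}.
\]
As $4\sqrt2<8$, almost surely $\mathrm{Cov}_h(s)>0$ for all large $s$. Hence $\E\,\mathrm{Cov}_h(s)>0$ for some integer $s$.
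\end{proof}

\subsection{The list of limit laws}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
\emph{Every limit is in the list.} Along a critical subsequence we obtain $F_{\Phi_1,\Phi_2}$, which is continuous and so nondegenerate. If there is no such subsequence, then (iii) holds. By symmetry and by passing to a subsequence, assume that both sides converge as in Proposition~\ref{prop:one}, that $\sigma_2/\sigma_1\to\lambda\in[0,1]$, and that $(\mu_2-\mu_1)/\sigma_1\to\mu\in[-\infty,\infty]$.

If $\mu<\infty$, then $(L_{N,N}-\mu_1)/\sigma_1$ converges to the law in (b). This law is nondegenerate, since $F_\bmk<1$. If $\mu=\infty$, then $L_{N,N}=L^2_{N,N}$ with probability tending to $1$. So $(L_{N,N}-\mu_2)/\sigma_2$ converges to $F_{\bmk'}$, which is of the form (b) with $\mu=-\infty$. By the convergence of types theorem, other normalizations give no further nondegenerate limits.

\emph{Every law in (a) occurs.} Truncate the product in \eqref{E:LP}, and use $\se(z\sqrt{2\eta/n})^n\to e^{-\eta z^2}$ as $n\to\infty$. This writes $\Phi_i$ as a limit of functions $e^{-c_{i,N}z}p_{i,N}(z)$, where the $p_{i,N}$ are real polynomials whose zeros are real and uniformly bounded above. Let $c_N=1+\max_ic_{i,N}$ and $\delta_i=c_N-c_{i,N}>0$. Multiply by $\se(\delta_iz/n)^n$, with $n=n(N)$ so large that this factor tends to $1$. Both functions now have the exponential $e^{-c_Nz}$, and the new zeros are negative. Taking the zeros to be the $-\sigma\beta_j$ and the $-\sigma\alpha_i$ gives a critical sequence with limit $(\Phi_1,\Phi_2)$.

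\emph{Every law in (b) occurs.} Choose scales $N^{1/3}\ll\varsigma_2\le\varsigma_1\ll N^{1/2}$ with $\varsigma_2/\varsigma_1\to\lambda$. On side $i$, use the parameters $1/(\varsigma_i\varkappa)-\frac14$, where $\varkappa$ runs through a finite list of positive numbers. Then $\theta_i=\frac14$ exactly when
\[
\sum\varkappa^2=q_i:=\frac{128N}{9\varsigma_i^2},
\]
and $q_i\to\infty$. In that case $\Delta_N\to\infty$, $\sigma_i^3=\varsigma_i^3(\sum\varkappa^3+o(1))$ and $\mu_i=16N/3+\varsigma_i\sum\varkappa$.

Let $n\to\infty$ with $n=o(q_1)$. For side $1$, the list has three groups. The first consists of the positive numbers among $\kappa_1,\dots,\kappa_n$. The second has $n$ equal numbers whose cubes add up to $1-\sum_{j\le n}\kappa_j^3$, and is omitted if this is zero. The third has $r_1\gg q_1^3$ equal numbers whose squares supply the missing part $q_1'\sim q_1$ of $q_1$; their cubes add up to $o(1)$. Build side $2$ from $\bmk'$ in the same way. Then $\sigma_i\sim\varsigma_i$, and Proposition~\ref{prop:one} gives the limits $F_\bmk$ and $F_{\bmk'}$.

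The third group contributes $\varsigma_i\sqrt{r_iq_i'}$ to $\mu_i$. As $r_i$ increases, this grows without bound in steps of size $o(\varsigma_1)$. So $r_1$ and $r_2$ can be chosen such that $(\mu_2-\mu_1)/\sigma_1\to\mu$.
\end{proof}

\end{document}
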